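\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{\mathrm{e}_q}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{The leftmost particle of branching random walks and branching
subordinators without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the position $M_n$ of the leftmost particle of a branching random walk
with non-negative displacements and an arbitrary reproduction law. Siblings may
be dependent, and their intensity measure may have no exponential moment, or even
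be infinite on compact sets. This setting contains all branching subordinators.
We prove two-sided bounds, with absolute constants, that reduce the distribution
function of $M_n$ to a deterministic control problem in one variable. This
problem is obtained from the Hammersley--Kingman--Biggins formula by discounting
children according to their rank and replacing $e^z$ by $(1+z/q)_+^q$, with $q$
slightly larger than $\log n$. It gives an almost sure equivalent of $M_n$ for
every reproduction law under which $M_n$ grows faster than $\log n$. In three
examples we find new sub-linear rates that the intensity measure does not
determine.
\end{abstract}

\section{Introduction}

Let $\mathcal Q$ be the set of non-decreasing sequences in $[0,\infty]$ that tend
to infinity. We identify such a sequence with the locally finite point measure
formed by its finite terms. Let $\xi=(X_i)_{i\ge1}$ be a random element of
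$\mathcal Q$. The branching random walk with reproduction law $\xi$ starts from
one particle at $0$, and each particle places its children, relative to its own
position, according to an independent copy of $\xi$. Let $M_n$ be the position of
the leftmost particle of generation $n$, with $M_n=\infty$ if that generation is
empty. If positions are read as birth times, $M_n$ is the first birth time in
generation $n$ of a general age-dependent (Crump--Mode--Jagers) process. The walk
is \emph{supercritical} if $\E[\xi[0,\infty)]\in(1,\infty]$. In that case the
survival event $\mathcal S$ has probability $p>0$.

The continuous-time versions of these walks are the branching subordinators of
Kagan and V\'echambre \cite{KV}, who built on the branching L\'evy processes of
Bertoin and Mallein \cite{BM}. Observed at integer times, a branching
subordinator $Y$ is a branching random walk with $\xi=Y(1)$. Its leftmost
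position $\underline Y(t)$ is non-decreasing in $t$, and $\underline Y(n)=M_n$.

How fast does $M_n$ grow? When the growth is linear, the answer dates from the
1970s. When it is sub-linear, the answer is known for a few families of
reproduction laws, each with its own mechanism and its own proof; see
Section~\ref{sec:earlier}. We give one formula, valid for every reproduction law,
that determines $M_n$ to first order up to an essentially logarithmic error.

\subsection{Examples}

We will apply the formula to three models. In the last two, particles move as
independent stable subordinators with Laplace exponent $\lambda^\alpha$, where
$\alpha\in(0,1)$.

\subsubsection{Gamma steps with infinite mean offspring}\label{ex:gamma}

Let $\xi=Z\delta_X$, where $Z$ and $X$ are independent, $Z$ is a finite
non-negative integer with $\E[Z]=\infty$, and $X$ has density
$s^{b-1}e^{-s}/\Gamma(b)$ for some $b>0$. This is a Bellman--Harris process.

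\subsubsection{$\alpha$-stable trajectories with heavy local branchings}
\label{ex:local}

At rate $1$, each particle is replaced by an independent copy of $Z\ge2$
particles located at its position. We assume $\E[Z\wedge z]\sim(\log z)^a$ as
$z\to\infty$, with $0<a<\alpha$. Since $a<1$, the population is finite at all
times by the criterion in \cite[Chapter~V]{Harris}. Its mean is infinite.

\subsubsection{$\alpha$-stable trajectories with rare crowded branchings}
\label{ex:crowded}

Fix $\sigma>0$ and $\rho>1+\sigma$. For each integer $j\ge1$, each particle gives
birth at rate $e^{-j^\rho}$ to $K_j:=\lceil e^{j^\rho+j^{1+\sigma}}\rceil$
children, all at distance $j$ to its right. This is one of the branching
subordinators constructed in \cite{KV}. Children at distance $j$ are produced at
a mean rate equivalent to $e^{j^{1+\sigma}}$, whatever the value of $\rho$.

\subsection{Some more definitions}

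For $x\in(0,1]$, keep each point of $\xi$ independently with probability $x$. Let
$X_{[x]}$ be the leftmost point kept, with $X_{[x]}=\infty$ if there is none. On
$[0,\infty)$, the law of $X_{[x]}$ is $x\mu_x$, where
\[
\mu_x(B):=\E\Big[\sum_{i\ge1}(1-x)^{i-1}\un_{\{X_i\in B\}}\Big].
\]
The measure $\mu_x$ is finite, and it increases to the intensity measure of $\xi$
as $x\downarrow0$. We write
\[
h_s(x):=\P(X_{[x]}\le s)=1-\E\big[(1-x)^{\xi[0,s]}\big],
\qquad h(x):=\P(X_{[x]}<\infty).
\]

For $q>1$ let $\eq(z):=(1+z/q)_+^q$, so that
$\un_{\{z\ge0\}}\le\eq(z)\le e^z$. For $s\ge0$, set $\Phi_s(0):=0$ and
\begin{equation}\label{eq:Phi}
\Phi_s(x):=\inf_{\lambda>0}\E\big[\eq\big(\lambda(s-X_{[x]})\big)\big]
=x\,\inf_{\lambda>0}\E\Big[\sum_{i\ge1}(1-x)^{i-1}\eq\big(\lambda(s-X_i)\big)\Big].
\end{equation}
The dependence on $q$ is left implicit. Letting $\lambda\to0$ shows that
$\Phi_s\le1$. Moreover $X_{[x]}$ decreases stochastically with $x$. So $\Phi_s$
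is a non-decreasing map from $[0,1]$ to itself, and
\begin{equation}\label{eq:sandwich}
h_s(x)\le\Phi_s(x)\le e^{\lambda s}\,\E\big[e^{-\lambda X_{[x]}}\big]
\qquad\text{for all }\lambda>0.
\end{equation}

We call $s$ the \emph{cost} of the map $\Phi_s$. Our control problem is
\[
U_n(t):=\sup\big\{\Phi_{s_1}\circ\cdots\circ\Phi_{s_n}(1)\;;\;
s_k\ge0,\ s_1+\cdots+s_n\le t\big\}.
\]
In the supercritical case we also use its inverse form,
\begin{equation}\label{eq:mn}
m_n:=\inf\big\{s_1+\cdots+s_n\;;\;s_k\ge0,\
\Phi_{s_1}\circ\cdots\circ\Phi_{s_n}(1)\ge p/2\big\}.
\end{equation}

\subsection{Main results}

\subsubsection{Earlier results}\label{sec:earlier}

Suppose that $\E[\sum_ie^{-\lambda X_i}]<\infty$ for some $\lambda>0$. The
theorem of Hammersley \cite{Ham}, Kingman \cite{Kin} and Biggins \cite{Big}
states that, almost surely on $\mathcal S$,
\begin{equation}\label{eq:HKB}
\frac{M_n}{n}\longrightarrow\inf\Big\{s\ge0\;;\;
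\inf_{\lambda>0}\E\Big[\sum_{i\ge1}e^{\lambda(s-X_i)}\Big]\ge1\Big\}.
\end{equation}
The finer theory of the minimum, see for instance \cite{Aid,BHM,CH}, also assumes
an exponential moment. To our knowledge, the published sub-linear rates concern
three families.
\begin{itemize}
\item Bramson \cite{Bra}, and then Dekking and Host \cite{DH}, consider walks
with finite offspring variance and, on average, exactly one child at displacement
$0$. There $M_n$ is at most of order $\log\log n$.
\item Amini, Devroye, Griffiths and Olver \cite[Section~6]{ADGO} find an
equivalent of $M_n$ for $\xi=Z\delta_X$, with $Z$ and $X$ independent, when
$\P(Z>z)$ is of order $z^{-\eta}$ with $\eta<1$. They did not expect a limit
theorem without smoothness of this tail. Offspring tails of this type are also
assumed in \cite{RHRS}, for two-sided displacements, and in \cite{AK}, for random
graphs. Tail index $1$ is posed as an open problem in \cite{AK}.
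\item Kagan and V\'echambre \cite{KV} consider branching subordinators with
$\alpha$-stable-like motion, in which the logarithm of the mean rate of births
within distance $r$ is of order $r^{1+\sigma}$. Under a variance condition, and
if particles do not jump when they branch, they show that $\underline Y(t)$ is of
order $t^{\gamma_0}$ with $\gamma_0=1/(1+\sigma-\alpha\sigma)$.
\end{itemize}
The question of whether $M_n$ stays bounded, known as explosion, is studied in
\cite{ADGO,Kom,AKMS}. Komj\'athy \cite{Kom} points out that most questions about
non-explosive processes with infinite mean are open.

\subsubsection{Arbitrary reproduction laws}

Our first theorem makes no assumption on $\xi$, and its constants do not depend
on $\xi$.

\begin{theo}\label{th:bounds}
Let $\xi$ be any random element of $\mathcal Q$. Let $n\ge1$, $\eps\in(0,1]$ and
$q\ge1+4\eps^{-2}\log(4n^2/\eps)$. Then, for every $t\ge0$,
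\begin{equation}\label{eq:main}
\Big(\frac\eps4\Big)^{q}\,U_n\Big(\frac t{1+\eps}\Big)\;\le\;\P(M_n\le t)\;\le\;
\Big(\frac8\eps\Big)^{q}\,U_n\big((1+4\eps)t\big).
\end{equation}
\end{theo}

For fixed $\eps$ and the smallest allowed $q$, the prefactors are powers of $n$.
So \eqref{eq:main} describes the lower large deviations of $M_n$ on every scale
beyond the polynomial one. It also locates the typical value.

\begin{theo}\label{th:lln}
Let $\xi$ be any supercritical reproduction law. Let $q_n/\log n\to\infty$, and
define $m_n$ by \eqref{eq:mn} with $q=q_n$. For every $\eps>0$ there is a
constant $C$ such that, almost surely on $\mathcal S$, for all large $n$,
\begin{equation}\label{eq:lln}
(1-\eps)m_n-Cq_n\le M_n\le M_{n+1}\le(1+\eps)m_n+Cq_n.
\end{equation}
In particular, if $m_n/q_n\to\infty$, then
\[
M_n/m_n\longrightarrow1\qquad\text{almost surely on }\mathcal S.
\]
A sequence $(q_n)$ with this property exists whenever $M_n/\log n\to\infty$ in
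probability.
\end{theo}

For a branching subordinator, \eqref{eq:lln} bounds $\underline Y(t)$ for all
$t\in[n,n+1]$, with $m_n$ computed from the law of $Y(1)$.

\begin{remark}
The maps $\Phi_s$ depend only on the law of $\xi[0,r]$ for each single $r$. Hence,
above the logarithmic scale, these one-dimensional marginals determine $M_n$ to
first order. The joint law of the positions of siblings plays no further role.
\end{remark}

\begin{remark}
If $m_n=O(q_n)$, Theorem~\ref{th:lln} says only that $M_n=O(q_n)$. It does not
decide explosion, and it does not recover the sub-logarithmic equivalents of
\cite{Bra,DH,ADGO}.
\end{remark}

\subsubsection{New sub-linear behaviors}

We write $a_n\asymp b_n$ when the ratio is eventually bounded above and below by
positive constants.

\begin{cor}\label{cor:gamma}
In the model of Section~\ref{ex:gamma}, the following hold almost surely on
$\mathcal S$.
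\begin{itemize}
\item[(i)] Let $\Sigma_n:=\sum_{k=1}^n\E[Z\wedge e^k]^{-1/b}$. If
$\Sigma_n/\log n\to\infty$, then $M_n\asymp\Sigma_n$.
\item[(ii)] If $\E[Z\wedge z]\sim(\log z)^a$ with $0<a<b$, then
$M_n\sim D_1(n/D_0)^{\gamma}$, where
\[
\gamma=1-\frac ab,\qquad D_0=\frac1a\,\Gamma\Big(\frac ba\Big),\qquad
D_1=\frac ba\,\Gamma\Big(\frac ba-1\Big).
\]
\end{itemize}
\end{cor}

Part (i) requires no regularity of the law of $Z$. As an instance of (ii), if
$\P(Z>z)\sim1/z$ and $X$ has density $se^{-s}$, then $M_n\sim2\sqrt n$.

\begin{cor}\label{cor:local}
In the model of Section~\ref{ex:local},
$\underline Y(t)\sim D_1(t/D_0)^\gamma$ almost surely, where
\[
\gamma=\frac{\alpha-a}{\alpha(1-a)},\qquad
D_0=\frac1a\int_0^1(\lambda^\alpha-\lambda)^{\frac1a-1}\frac{\dd\lambda}{\lambda},
\qquad
D_1=\frac\alpha a\int_0^1(\lambda^\alpha-\lambda)^{\frac1a-1}
\frac{\dd\lambda}{\lambda^{2-\alpha}}.
\]
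\end{cor}

\begin{cor}\label{cor:crowded}
In the model of Section~\ref{ex:crowded}, $\underline Y(t)\asymp t^\gamma$ almost
surely, with $\gamma=(\rho-\sigma)/(\rho-\alpha\sigma)$.
\end{cor}

The last model satisfies every hypothesis of the main theorem of \cite{KV} except
the variance condition (Assumption~3 there). As $\rho$ varies, $\gamma$ takes
every value in $(\gamma_0,1)$. So that condition cannot be removed, and the mean
birth rates do not determine the exponent.

\subsubsection{Method and organization of the paper}

The composition $h_{s_1}\circ\cdots\circ h_{s_n}(1)$ is the probability that some
line of descent has its $k$-th step at most $s_k$ for every $k\le n$. Such
generation-dependent thinning is a standard tool for proving explosion, see
\cite{Kom,AKMS}. It already misses the constant in \eqref{eq:HKB}, because it
does not let steps fluctuate around their targets. Exponential tilting lets them
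fluctuate, but gives no uniform control of the likelihood ratio. That ratio must
be controlled in every generation, since the usable part of a heavy-tailed litter
depends on the current size of the population.

The function $\eq$ lies between these two choices. Its dual constraint is a moment
of order $1/(q-1)$ of the likelihood ratio, so Doob's inequality controls all
generations at once. This gives the lower bound in \eqref{eq:main}. For the upper
bound we follow the exact recursion for $\P(M_n\le t)$ along a suitable random
path, and read off the costs $s_k$ as we go.

Several ingredients are borrowed. Truncated powers were used in place of
exponentials in tail bounds by Eaton \cite{Eat}, and the infimum in
\eqref{eq:Phi} is a tail bound of the type studied by Pinelis \cite{Pin}.
Lemma~\ref{lem:dual} is a form of $L^p$ duality. Decomposing according to the
first successful child is an idea used by Geiger \cite{Gei} for Galton--Watson
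trees. The lower bound is a change of measure along one line of descent, in the
spirit of \cite{Lyo}. Optimization over increasing tilts, as in
Section~\ref{sec:const}, is familiar from time-inhomogeneous walks \cite{Mal}.

Section~\ref{sec:appl} derives the corollaries. Section~\ref{sec:bounds} proves
Theorem~\ref{th:bounds} and Section~\ref{sec:lln} proves Theorem~\ref{th:lln};
neither uses Section~\ref{sec:appl}. Appendix~\ref{app:dual} contains the duality
lemma.

\section{Application of Theorem \ref{th:lln} to the three examples}\label{sec:appl}

By Theorem~\ref{th:lln} and the monotonicity of $\underline Y$, it is enough to
estimate $m_n$. We take $q_n=(\log n)^2$, except in Section~\ref{sec:order},
where we take $\log n\ll q_n\ll\Sigma_n$.

We call $y$ the \emph{level} of the number $e^{-y}$. A sequence $(s_k)$ that is
admissible in \eqref{eq:mn} defines levels $y_k\ge0$ by
\begin{equation}\label{eq:levels}
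y_n=0,\qquad e^{-y_{k-1}}=\Phi_{s_k}(e^{-y_k}),\qquad
\text{and then }y_0\le\log(2/p).
\end{equation}
Lower bounds on $m_n$ will come from \eqref{eq:levels}. For upper bounds we use
Lemma~\ref{lem:steep}(ii): if a composition of at least $n$ maps, of total cost
$t$, sends $1$ to a bounded level, then $m_n\le t+O(1)$. Throughout, $G$ is the
distribution function of $X$ in the Gamma model, and that of the stable
subordinator at time $1$ in the other two.

\subsection{Arbitrary offspring laws: proof of Corollary \ref{cor:gamma}(i)}
\label{sec:order}

Here $x\mu_x=h(x)\,\dd G$. Taking $\lambda=b/s$ in \eqref{eq:sandwich} gives
\begin{equation}\label{eq:gammacrude}
G(s)h(x)\le\Phi_s(x)\le(es/b)^b\,h(x).
\end{equation}
Let $g(y):=(e^yh(e^{-y}))^{-1/b}$. This function is comparable to
$\E[Z\wedge e^y]^{-1/b}$ and decreases to $0$, while $g(y)e^{y/b}$ is
non-decreasing.

For large $k$ and a large constant $C$, \eqref{eq:gammacrude} shows that
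$\Phi_{Cg(k)}(e^{-k})\ge e^{-(k-1)}$. Composing $n$ consecutive such maps gives
$m_n=O(\Sigma_n)$.

Conversely, \eqref{eq:levels} and \eqref{eq:gammacrude} give
$s_k\ge(b/e)\,g(y_k)e^{(y_k-y_{k-1})/b}$. Let $y^*:=\max_ky_k$. Jensen's
inequality gives $\sum_ks_k\ge c\,ng(y^*)$. When $y_k>y_{k-1}$, the monotonicity
of $g(y)e^{y/b}$ gives $\int_{y_{k-1}}^{y_k}g\le e\,s_k$. Hence also
$e\sum_ks_k\ge\int_{y_0}^{y^*}g$. Since $g$ is non-increasing,
$ng(y^*)+\int_0^{y^*}g\ge\int_0^ng$. Therefore $m_n\ge c\Sigma_n-C$. \qed

\subsection{Exact constants: proof of Corollaries \ref{cor:gamma}(ii) and
\ref{cor:local}}\label{sec:const}

We treat the two models together, as cases (G) and (S), with the notation
\[
\begin{array}{c|cccc}
 &\ell(y)&\varphi(\lambda)&c_1&c_2\\ \hline
\text{(G)}&a\log y&b\log\lambda&1&a/b\\
\text{(S)}&y^a&\lambda^\alpha&1/(1-a)&a/(\alpha(1-a))
\end{array}
\]
In both cases $\gamma=c_1-c_2$. Put
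$I(s):=\sup_{\lambda>0}(\varphi(\lambda)-\lambda s)$.

\begin{lemma}\label{lem:est}
(i) For every $\eta\in(0,1)$, all large $\lambda$ and all $y,s\ge0$,
\[
\log\Phi_s(e^{-y})\le-y+\lambda s-\varphi_\eta(\lambda)+\ell_\eta(y).
\]
In case (G), $\varphi_\eta=\varphi-\eta$ and $\ell_\eta=\ell(\cdot+C_\eta)$ for
some constant $C_\eta$. In case (S), $\varphi_\eta=(1-\eta)\varphi$ and
$\ell_\eta=(1+\eta)\ell$.

(ii) As $y,q\to\infty$ and $s\to0$,
\[
\log\Phi_s(e^{-y})\ge-y+\ell(y)-I(s)-\mathcal E,
\]
where $\mathcal E=o(1)$ in case (G) and $\mathcal E=o(\ell(y)+I(s))$ in case (S).
\end{lemma}

\begin{proof}
By Karamata's theorem,
\[
h_Z(x):=1-\E[(1-x)^Z]=x\sum_{i\ge1}(1-x)^{i-1}\P(Z\ge i)\sim x\log^a(1/x)
\qquad\text{as }x\to0.
\]

In case (G) we have $h=h_Z$, so (i) follows from \eqref{eq:sandwich} and
$\E[e^{-\lambda X}]\le\lambda^{-b}$. For (ii), let $\lambda=b/s$. With respect to
$\dd G$, the function $f(r)=\lambda^be^{-(\lambda-1)r}$ is a probability density
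with mean $s$. Lemma~\ref{lem:dual}, with $\beta=1/(q-1)$, gives
\[
\frac{\Phi_s(x)}{h(x)}\ge\lambda^{-b}\big(1+\beta(1-1/\lambda)\big)^{b/\beta}
=e^{-I(s)+o(1)}.
\]

In case (S), $h(x)$ is the value at time $1$ of the solution of the backward
equation $w'=h_Z(w)-w$ with $w(0)=x$. Hence
$\log h(e^{-y})=-y+(1+o(1))y^a$. Let $\mathcal N$ be the number of particles at
time $1$. Given the genealogy, the position of each of them has law $G$.
Therefore $h_s(x)\ge G(s)h(x)$ and
\[
\E[e^{-\lambda X_{[x]}}]\le\E\big[1\wedge x\mathcal Ne^{-\lambda^\alpha}\big]
\le2h(xe^{-\lambda^\alpha}).
\]
Now apply \eqref{eq:sandwich}. For (i), use
$(y+\lambda^\alpha)^a\le y^a+\lambda^{a\alpha}$. For (ii), use
$-\log G(s)\sim I(s)$ as $s\to0$, which is de Bruijn's theorem
\cite[Theorem~4.12.9]{BGT}.
\end{proof}

\noindent\textbf{Step 1}: the optimal curve.
Let $y=\lambda^{b/a}e^{-\lambda}$ for $\lambda\in(0,\infty)$ in case (G), and
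$y=(\lambda^\alpha-\lambda)^{1/a}$ for $\lambda\in(0,1)$ in case (S). Along this
curve $(\varphi(\lambda)-\ell(y))/\lambda$ is constant, and $y/\lambda$ tends to
$0$ at both ends. Parametrize the curve by $u$, with
$\dd u=\dd\lambda/(\lambda\ell'(y))$. Then $u$ ranges over $(0,D_0)$, and
\begin{equation}\label{eq:ode}
\dot\lambda=\lambda\ell'(y),\qquad
\dot y=\ell(y)-\varphi(\lambda)+\lambda\varphi'(\lambda)
=\ell(y)-I(\varphi'(\lambda)),\qquad
\int_0^{D_0}\varphi'(\lambda)\,\dd u=D_1.
\end{equation}

Fix small $\delta,\eta>0$. Set $N:=n/(D_0-2\delta)$, $\omega:=N^{c_1-1}$ and
\[
\bar y_k:=N^{c_1}y(\delta+k/N),\qquad\lambda_k:=N^{c_2}\lambda(\delta+k/N),
\qquad0\le k\le n+1.
\]
The differential equations in \eqref{eq:ode} are invariant under this scaling.
So, uniformly in $1\le k\le n$,
\begin{equation}\label{eq:discrete}
\bar y_k-\bar y_{k-1}=\ell(\bar y_k)-I(\varphi'(\lambda_k))+o(\omega),\qquad
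1-\frac{\lambda_k}{\lambda_{k+1}}=(1+o(1))\,\ell'(\bar y_k).
\end{equation}

\noindent\textbf{Step 2}: lower bound on $m_n$.
By \eqref{eq:levels} and Lemma~\ref{lem:est}(i), an admissible sequence satisfies
\[
\lambda_ks_k\ge y_k-y_{k-1}+\varphi_\eta(\lambda_k)-\ell_\eta(y_k).
\]
Dividing by $\lambda_k$ and summing by parts,
\[
\sum_{k=1}^ns_k\ge-\frac{y_0}{\lambda_1}+\sum_{k=1}^n\frac1{\lambda_k}
\Big(\varphi_\eta(\lambda_k)+\inf_{z\ge0}
\Big\{\Big(1-\frac{\lambda_k}{\lambda_{k+1}}\Big)z-\ell_\eta(z)\Big\}\Big).
\]
The infimum is explicit in both cases. By \eqref{eq:discrete}, for large $n$ the
expression in the outer parentheses is at least
$\varphi(\lambda_k)-\ell(\bar y_k)+\bar y_k\ell'(\bar y_k)-C_\delta\eta\omega$.
Pass to the limit in the Riemann sum and let $\eta\to0$. Using \eqref{eq:ode},
\[
\liminf_{n\to\infty}\frac{m_n}{N^\gamma}
\ge\int_\delta^{D_0-\delta}\frac{\varphi(\lambda)-\ell(y)+y\ell'(y)}{\lambda}\,\dd u
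=\int_\delta^{D_0-\delta}\Big(\varphi'(\lambda)-\frac{\dd}{\dd u}\frac y\lambda\Big)\dd u.
\]
The right-hand side tends to $D_1$ as $\delta\to0$.

\medskip
\noindent\textbf{Step 3}: upper bound on $m_n$.
Take $s_k:=(1+\eta)\varphi'(\lambda_k)$. Then
$I(s_k)\le I(\varphi'(\lambda_k))-c_\delta\eta\omega$. By Lemma~\ref{lem:est}(ii)
and \eqref{eq:discrete}, we have
$\Phi_{s_k}(e^{-\bar y_k})\ge e^{-\bar y_{k-1}}$ for large $n$. So these $n$ maps
send $1$ to a level at most $\bar y_0$, at cost at most
$(1+\eta+o(1))D_1N^\gamma$.

It remains to lower this level to a constant. By Lemma~\ref{lem:est}(ii), a large
level $z$ can be lowered by $1$ at cost $O(z^{-a/b})$ in case (G). It can be
lowered by $z^a/2$ at cost $O(z^{a-a/\alpha})$ in case (S). In both cases the
cost per unit of level is $O(z^{-c_2/c_1})$. The extra cost is therefore at most
$C\bar y_0^{\gamma/c_1}=Cy(\delta)^{\gamma/c_1}N^\gamma$, with $C$ independent of
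$\delta$. Letting $\eta,\delta\to0$ and combining with Step 2, we get
$m_n\sim D_1(n/D_0)^\gamma$. \qed

\subsection{Rare crowded branchings: proof of Corollary \ref{cor:crowded}}

Put $\theta:=\sigma/\rho$, so that $\gamma=(1-\theta)/(1-\alpha\theta)$. We first
show that, for $x=e^{-y}$ and $\lambda\ge2y^\theta$ with $\lambda$ above a fixed
constant,
\begin{equation}\label{eq:crowded}
\E[e^{-\lambda X_{[x]}}]\le xe^{-\lambda^\alpha/2}.
\end{equation}
Suppress the stable motion, and let $w$ be the left-hand side for the resulting
system. Let $w'$ be the same quantity when the initial particle is ignored, so
that $x\le w\le x+w'$. Without motion, the configuration increases with time.
Summing over the litters of the initial particle therefore gives
\[
w'\le\sum_{j\ge1}e^{-j^\rho-\lambda j}(1\wedge K_jw)
\le w\sum_{j\ge1}e^{-\lambda j}\min\big(e^{y-j^\rho},2e^{j^{1+\sigma}}\big).
\]
Separating the cases $j^\rho\le y$ and $j^\rho>y$, we see that the minimum is at
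most $2e^{jy^\theta}$. Hence $w'\le8xe^{-\lambda/2}$ for large $\lambda$. With
the motion restored, $\E[e^{-\lambda X_{[x]}}]\le xe^{-\lambda^\alpha}+w'$, which
proves \eqref{eq:crowded}.

Consider an admissible sequence. Let $y^*$ be the larger of $\max_ky_k$ and a
large constant, and let $\lambda:=2(y^*)^\theta$. By \eqref{eq:sandwich} and
\eqref{eq:crowded},
\[
\lambda s_k\ge y_k-y_{k-1}+\lambda^\alpha/2.
\]
Sum this once over all $k$, and once up to the index where $y_k$ is largest. For
large $n$ we get
\[
\sum_ks_k\ge c\max\big(n(y^*)^{-\theta(1-\alpha)},(y^*)^{1-\theta}\big)
\ge c\,n^\gamma.
\]

For the converse, the initial particle alone gives $\Phi_s(x)\ge xG(s)$. So $n$
maps of cost $s=n^{\gamma-1}$ each send $1$ to a level at most
$n\log(1/G(s))=O(n^{1/(1-\alpha\theta)})$. Next, for a large level $z$, let
$j:=\lfloor(z/2)^{1/\rho}\rfloor$, so that $K_je^{-z}\le1$. Ask for one litter at
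distance $j$, for one child of that litter to be kept, and for the stable
displacement along its line to be at most $1$. This gives
\[
\Phi_{j+1}(e^{-z})\ge c\,e^{-j^\rho}K_je^{-z}\ge c\,e^{-z+j^{1+\sigma}}.
\]
So the level can be lowered at cost $O(z^{-\theta})$ per unit. Bringing it down
to a constant costs $O(n^{(1-\theta)/(1-\alpha\theta)})$. Hence
$m_n=O(n^\gamma)$. \qed

\section{Two-sided bounds: proof of Theorem \ref{th:bounds}}\label{sec:bounds}

Let $\beta:=1/(q-1)$. For a finite measure $\nu$ on $[0,\infty)$ and a
probability density $f$ with respect to $\nu$, set
\begin{equation}\label{eq:AR}
\cA(\nu,s):=\inf_{\lambda>0}\int\eq(\lambda(s-r))\,\nu(\dd r),\qquad
\cR(f):=\Big(\int f^{1+\beta}\dd\nu\Big)^{-1/\beta}.
\end{equation}
Then $\Phi_s(x)=x\cA(\mu_x,s)$, and $\cA(\nu,s)$ is non-decreasing in $\nu$. By
Lemma~\ref{lem:dual}, $\cA(\nu,s)$ is the largest value of $\cR(f)$ over
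densities with mean at most $s$.

Let $u_n(t):=\P(M_n\le t)$. We have $u_0=\un_{[0,\infty)}$ and $u_{n+1}=\cT u_n$,
where
\[
\cT F(t):=1-\E\Big[\prod_{i\ge1}\big(1-F(t-X_i)\big)\Big].
\]

\begin{lemma}\label{lem:first}
Let $F:\mathbb R\to[0,1]$ be non-decreasing and vanish on $(-\infty,0)$, and let
$t\in\mathbb R$. There is a measure $\nu^{F,t}$ such that
$\cT F(t)=\int F(t-r)\,\nu^{F,t}(\dd r)$ and, for every $x\in(0,1]$:
\begin{itemize}
\item[(i)] if $F\le x$, then $\nu^{F,t}\ge\mu_x$;
\item[(ii)] on the set $\{r\,;\,F(t-r)\ge x\}$, we have $\nu^{F,t}\le\mu_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Define
\[
\nu^{F,t}(B):=\E\Big[\sum_{i\ge1}\un_{\{X_i\in B\}}
\prod_{j<i}\big(1-F(t-X_j)\big)\Big].
\]
The representation follows from
$1-\prod_i(1-a_i)=\sum_ia_i\prod_{j<i}(1-a_j)$, and (i) is clear. If
$F(t-X_i)\ge x$, then $F(t-X_j)\ge x$ for all $j<i$, because $X_j\le X_i$. This
gives (ii).
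\end{proof}

\subsection{Lower bound}

Let $s_1+\cdots+s_n\le t/(1+\eps)$. Put $x_n:=1$ and $x_{k-1}:=\Phi_{s_k}(x_k)$.
We must show that $u_n(t)\ge(\eps/4)^qx_0$, and we may assume $x_0>0$.

By Lemma~\ref{lem:dual}, for each $k$ there is a probability density $f_k$ with
respect to $\mu_{x_k}$, with mean at most $s_k$, such that
$\cR(f_k)=x_{k-1}/x_k$. Let $R_1,\dots,R_n$ be independent, with $R_k$ of law
$f_k\mu_{x_k}$. Let $(\mathcal F_k)$ be their natural filtration, and set
\[
S_k:=R_1+\cdots+R_k,\qquad W_k:=\prod_{j=1}^kf_j(R_j)\frac{x_{j-1}}{x_j}.
\]
By the definition of $\cR$, the process $(W_k^\beta)$ is a martingale of mean
$1$. Let $K:=(4/\eps)^{q-1}$. Doob's inequality gives
$\P(\max_kW_k>K)\le\eps/4$, and Markov's inequality gives
$\P(S_n\le t)\ge\eps/(1+\eps)\ge\eps/2$. So the event
\[
H:=\Big\{S_n\le t,\ \max_{k\le n}W_k\le K\Big\}
\]
has probability at least $\eps/4$.

We prove by backward induction on $k$ that, almost surely,
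\begin{equation}\label{eq:induction}
u_{n-k}(t-S_k)\ge\frac{x_kW_k}{K}\,\P(H\mid\mathcal F_k).
\end{equation}
For $k=n$ this follows from the definition of $H$. Assume it for some $k\ge1$.
The right-hand side is at most $x_k$, because $\P(H\mid\mathcal F_k)=0$ when
$W_k>K$. So \eqref{eq:induction} still holds with $F:=u_{n-k}\wedge x_k$ in place
of $u_{n-k}$. By the monotonicity of $\cT$ and Lemma~\ref{lem:first}(i),
\begin{align*}
u_{n-k+1}(t-S_{k-1})&\ge\int F(t-S_{k-1}-r)\,\mu_{x_k}(\dd r)\\
&\ge\E\Big[\frac{F(t-S_k)}{f_k(R_k)}\,\Big|\,\mathcal F_{k-1}\Big]
\ge\frac{x_{k-1}W_{k-1}}{K}\,\P(H\mid\mathcal F_{k-1}).
\end{align*}
This completes the induction. Taking $k=0$ gives
$u_n(t)\ge x_0\P(H)/K\ge(\eps/4)^qx_0$. \qed

\subsection{Upper bound}

Let $L:=\log(4n^2/\eps)$. The hypothesis on $q$ reads $\beta L\le\eps^2/4$. The
next lemma handles one generation. If the density $f$ is nearly flat on the scale
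set by $q$, we follow it. Otherwise we use only its two extreme points.

\begin{lemma}\label{lem:step}
Let $\nu$ be a finite measure on a finite set $B\subset[0,\infty)$. Let $f$ be a
non-increasing probability density with respect to $\nu$, with
$f(r)\nu(\{r\})\ge e^{-L}$ for all $r\in B$. Then there are numbers $s\ge0$ and
$A>0$, and a $B$-valued random variable $R$, such that
\begin{itemize}
\item[(a)] $A\le\cA(\nu,s)$;
\item[(b)] $s\le(1+\eps)\E[R]$;
\item[(c)] $\E[(Af(R))^{-\beta}]\le1$;
\item[(d)] $Af(r)\ge2^{1-q}$ for all $r\in B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r_-:=\min B$ and $r_+:=\max B$.

Suppose first that $f(r_-)^\beta\le(1+\eps)f(r_+)^\beta$. Take
$s:=\int rf(r)\,\nu(\dd r)$ and $A:=\cR(f)$. Then (a) holds by
Lemma~\ref{lem:dual}. The number $A^{-\beta}$ is an average of $f^\beta$, so
$(Af)^\beta\ge1/(1+\eps)\ge1/2$ on $B$. This gives (d). Let $R$ have law
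$(Af)^\beta f\,\nu$, which is a probability measure. Then (c) holds with
equality, and (b) follows from $(Af)^\beta\ge1/(1+\eps)$.

Suppose now that $f(r_-)^\beta>(1+\eps)f(r_+)^\beta$. Take $s:=r_+$ and
$A:=e^{-L}/f(r_+)$. Then $A\le\nu(\{r_+\})\le\cA(\nu,s)$, which is (a). Also
$(Af)^\beta\ge e^{-\beta L}\ge1/2$ on $B$, which is (d). Let $R=r_+$ with
probability $1/(1+\eps)$, and $R=r_-$ otherwise. Then (b) holds because
$r_-\ge0$. Finally,
\[
\E\big[(Af(R))^{-\beta}\big]
\le e^{\beta L}\Big(\frac1{1+\eps}+\frac\eps{(1+\eps)^2}\Big)
=e^{\beta L}\Big(1-\frac{\eps^2}{(1+\eps)^2}\Big)
\le e^{\beta L-\eps^2/4}\le1.\qedhere
\]
\end{proof}

We now prove the upper bound in \eqref{eq:main}. We may assume $u_n(t)>0$.

\medskip
\noindent\textbf{Step 1}: rounding.
If $t>0$, round every $X_i$ down to a multiple of $\eps t/n$. This can only
increase $u_n(t)$. The map $\Phi_s$ of the rounded process is at most the map
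$\Phi_{s+\eps t/n}$ of the original one. Since $(1+\eps)^2+\eps\le1+4\eps$, it is
enough to prove
\begin{equation}\label{eq:goal}
U_n\big((1+\eps)^2t\big)\ge(\eps/8)^qu_n(t)
\end{equation}
when the points of $\xi$ in $[0,t]$ lie in a fixed set of at most $2n/\eps$
values. If $t=0$, this last condition holds without rounding.

\medskip
\noindent\textbf{Step 2}: a random path through the recursion.
We construct random numbers $t=t_0\ge t_1\ge\cdots\ge t_n$ such that
$z_k:=u_{n-k}(t_k)>0$ for every $k$. Suppose that $t_{k-1}$ is given. Let $\nu_k$
be the measure of Lemma~\ref{lem:first} for $F=u_{n-k}$ at the point $t_{k-1}$.
Then
\[
z_{k-1}=\sum_ru_{n-k}(t_{k-1}-r)\,\nu_k(\{r\}),
\]
and at most $2n/\eps$ terms are non-zero. Let $B_k$ be the set of $r$ whose term
is at least $e^{-L}z_{k-1}$, and let $z_k'$ be the sum of these terms. By the
choice of $L$,
\begin{equation}\label{eq:retained}
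\Big(1-\frac1{2n}\Big)z_{k-1}\le z_k'\le z_{k-1}.
\end{equation}

Lemma~\ref{lem:step} applies to the restriction of $\nu_k$ to $B_k$, with the
density
\[
f_k(r):=u_{n-k}(t_{k-1}-r)/z_k'.
\]
It provides $s_k$, $A_k$ and a law on $B_k$. Draw $R_k$ from this law,
conditionally on the past, and set $t_k:=t_{k-1}-R_k$. Then
$z_k=z_k'f_k(R_k)>0$, as required.

\medskip
\noindent\textbf{Step 3}: a good realization.
Since $u_0(t_n)>0$, we always have $R_1+\cdots+R_n\le t$. By (b),
$\E[\sum_ks_k]\le(1+\eps)t$. So $\sum_ks_k\le(1+\eps)^2t$ with probability at
least $\eps/2$. Now put
\[
V_k:=\prod_{j=1}^k\frac1{A_jf_j(R_j)},\qquad V_0:=1.
\]
By (c), $(V_k^\beta)$ is a supermartingale. So $\max_kV_k>(4/\eps)^{q-1}$ with
probability at most $\eps/4$. We can therefore fix a realization for which
\begin{equation}\label{eq:good}
\sum_{k=1}^ns_k\le(1+\eps)^2t\qquad\text{and}\qquad
\max_{k\le n}V_k\le(4/\eps)^{q-1}.
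\end{equation}

\noindent\textbf{Step 4}: comparison with the maps $\Phi_{s_k}$.
Set $x_0:=(\eps/8)^qz_0$ and $x_k:=x_{k-1}/A_k$. By \eqref{eq:retained} and
$(1-\frac1{2n})^n\ge\frac12$,
\[
\frac{x_{k-1}}{z_k'}=\frac{x_0}{z_0}\,V_{k-1}\prod_{j=1}^k\frac{z_{j-1}}{z_j'}
\le2\Big(\frac\eps8\Big)^qV_{k-1}.
\]
By (d) and \eqref{eq:good}, for every $r\in B_k$,
\[
\frac{x_k}{u_{n-k}(t_{k-1}-r)}=\frac{x_{k-1}}{z_k'}\cdot\frac1{A_kf_k(r)}
\le2\Big(\frac\eps8\Big)^q\Big(\frac4\eps\Big)^{q-1}2^{q-1}\le1.
\]
Thus $x_k\le1$, and Lemma~\ref{lem:first}(ii) gives $\nu_k\le\mu_{x_k}$ on $B_k$.
Together with (a), this yields
\[
\Phi_{s_k}(x_k)=x_k\cA(\mu_{x_k},s_k)\ge x_kA_k=x_{k-1}.
\]
The maps are non-decreasing and $x_n\le1$, so
$\Phi_{s_1}\circ\cdots\circ\Phi_{s_n}(1)\ge x_0$. With \eqref{eq:good}, this
proves \eqref{eq:goal}. \qed

\begin{remark}
Neither bound uses that the reproduction law is the same in all generations.
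Theorem~\ref{th:bounds} therefore holds in an arbitrary varying environment, with
the $k$-th map in $U_n$ computed from the law of the $k$-th step.
\end{remark}

\section{Rate of growth: proof of Theorem \ref{th:lln}}\label{sec:lln}

Assume that $\xi$ is supercritical. Then $h(x)/x$ is strictly decreasing and
$h(p)=p$, so $h(x)>x$ on $(0,p)$. Since $h_v\uparrow h$ as $v\to\infty$, we can
fix $v_0$ such that $\kappa:=h_{v_0}(p/2)/(p/2)>1$. By concavity and
monotonicity,
\begin{equation}\label{eq:boost}
h_{v_0}(x)\ge\kappa\,\big(x\wedge\tfrac p2\big),\qquad x\in(0,1].
\end{equation}
This lets us exchange the prefactors in \eqref{eq:main} for additive errors in
position.

\begin{lemma}\label{lem:steep}
There is a constant $C_0$, depending only on the law of $\xi$, such that the
following hold for all $n\ge1$, $q>1$ and $t,z\ge0$.
\begin{itemize}
\item[(i)] If $u_n(t)\ge e^{-z}$, then $u_n(t+C_0(1+z))\ge p/2$.
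\item[(ii)] If $U_{n'}(t)\ge e^{-z}$ for some $n'\ge n$, then
$m_n\le t+C_0(1+z)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $u_n(t+v_0)\ge u_{n+1}(t+v_0)\ge h_{v_0}(u_n(t))$. Iterating this
$O(1+z)$ times and using \eqref{eq:boost} gives (i).

For (ii), take a composition of $n'$ maps, of total cost at most $t$, whose value
at $1$ is at least $e^{-z-1}$. Apply $\Phi_{v_0}\ge h_{v_0}$ a further $O(1+z)$
times, which brings the value to at least $p/2$. Then delete the innermost maps
until $n$ remain. This does not increase the cost and does not decrease the
value.
\end{proof}

Note that $m_n\le nv_0$, by \eqref{eq:boost}. Fix $\eps\in(0,1]$. Since
$q_n/\log n\to\infty$, Theorem~\ref{th:bounds} applies with $q=q_n$ for all large
$n$.

\subsection{Lower bound}

Suppose that $u_n(t)\ge n^{-2}$. Then
$U_n((1+4\eps)t)\ge n^{-2}(\eps/8)^{q_n}$ by Theorem~\ref{th:bounds}.
Lemma~\ref{lem:steep}(ii) gives $m_n<(1+4\eps)t+Cq_n$, with $C$ independent of
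$n$ and $t$. Hence, for large $n$,
\[
\P\Big(M_n\le\frac{m_n-Cq_n}{1+4\eps}\Big)\le n^{-2}.
\]
As $\eps$ is arbitrary, the Borel--Cantelli lemma gives the first inequality in
\eqref{eq:lln}.

\subsection{Upper bound}

We have $U_n(m_n+1)\ge p/2$. By Theorem~\ref{th:bounds} and
Lemma~\ref{lem:steep}(i), there is a constant $C$ such that, for large $n$,
\[
u_n(t_n)\ge p/2,\qquad\text{where }t_n:=(1+\eps)m_n+Cq_n.
\]

Fix $v\ge v_0$. Let $\zeta_k$ be the number of particles of generation $k$ all of
whose ancestral steps are at most $v$. This is a supercritical Galton--Watson
process. Let $\mathcal S_v$ be its survival event and $p_v:=\P(\mathcal S_v)$.
The branching property at generation $k$ gives
\[
\P(\mathcal S_v,\ M_{n+k}>t_n+kv)
\le\E\big[(1-p/2)^{\zeta_k}\un_{\{\zeta_k>0\}}\big]
=h_v^{\circ k}(1)-h_v^{\circ k}(p/2).
\]
Both iterates converge to $p_v$ geometrically fast, because $h_v'(p_v)<1$. So the
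bound is summable in $n$ if $k=\lceil C_v\log n\rceil$ with $C_v$ large. For this
$k$ we have $kv=o(q_n)$ and $M_{n+1}\le M_{n+k}$. Hence, almost surely on
$\mathcal S_v$, we have $M_{n+1}\le t_n+q_n$ for all large $n$.

For every $x\in(0,p)$ and all large $v$ we have $h_v(x)>x$, and therefore
$p_v>x$. So the events $\mathcal S_v$ increase to $\mathcal S$, up to a null set.
This completes the proof of \eqref{eq:lln}.

If $m_n/q_n\to\infty$, letting $\eps\to0$ gives $M_n/m_n\to1$ almost surely on
$\mathcal S$. Finally, suppose that $M_n/\log n\to\infty$ in probability. If
$q_n/\log n$ tends to infinity slowly enough, then $M_n/q_n\to\infty$ in
probability as well. The last inequality in \eqref{eq:lln} then forces
$m_n/q_n\to\infty$. \qed

\appendix
\section{A duality lemma}\label{app:dual}

Recall the notation \eqref{eq:AR}, with $q>1$ and $\beta=1/(q-1)$.

\begin{lemma}\label{lem:dual}
Let $\nu$ be a finite measure on $[0,\infty)$ and let $s\ge0$. Every probability
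density $f$ with respect to $\nu$ such that $\int rf(r)\,\nu(\dd r)\le s$
satisfies $\cR(f)\le\cA(\nu,s)$. If $\cA(\nu,s)>0$, equality holds for some such
$f$.
\end{lemma}

\begin{proof}
For $\theta\ge0$ let $w_\theta(r):=(1+\theta(s-r))_+$ and
$J(\theta):=\int w_\theta^q\,\dd\nu$. The function $J$ is convex and continuous
on $[0,\infty)$, and its infimum is $A:=\cA(\nu,s)$. The exponents $q$ and
$1+\beta$ are conjugate, so H\"older's inequality gives
\[
1\le\int w_\theta f\,\dd\nu\le J(\theta)^{1/q}
\Big(\int f^{1+\beta}\dd\nu\Big)^{1/(1+\beta)}.
\]
Raising this to the power $q$ gives $\cR(f)\le J(\theta)$, which is the first
claim.

Now let $A>0$. If $\nu([0,s))=0$, then $A=\nu(\{s\})$, and $f=\un_{\{s\}}/A$
gives equality. Otherwise $J(\theta)\to\infty$ as $\theta\to\infty$, so $J$
attains its minimum at some $\theta\ge0$.

If $\theta=0$, then $A$ is the total mass of $\nu$. By monotone convergence,
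$q\int(s-r)\,\nu(\dd r)=J'(0+)\ge0$. So $f=1/A$ has mean at most $s$ and gives
equality.

If $\theta>0$, then $J'(\theta)=0$ reads
$\int(s-r)w_\theta(r)^{q-1}\,\nu(\dd r)=0$. It follows that
$\int w_\theta^{q-1}\dd\nu=\int w_\theta^q\,\dd\nu=A$. So $f=w_\theta^{q-1}/A$ is
a probability density with mean $s$, and $\int f^{1+\beta}\dd\nu=A^{-\beta}$.
\end{proof}

\end{document}
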